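# A short proof of local rigidity for the sharp Gagliardo–Nirenberg inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Cheng proved that, for certain exponents, an open subset of a Riemannian manifold is flat if it satisfies a sharp Euclidean Gagliardo–Nirenberg inequality and an integral curvature condition. We give a short proof. We transplant the Euclidean extremal onto perturbed geodesic spheres that enclose exactly the Euclidean volumes, so that only the Dirichlet integral has to be expanded. The proof also enlarges the range of exponents under the scalar curvature condition, and this range is now optimal in dimensions $n\ge6$. The same computation gives Cheng's theorem on Yamabe-type constants, with an explicit range.

## 1. Introduction

Let $V$ be a bounded open subset of a smooth Riemannian manifold $(M^n,g)$, $n\ge3$. Throughout,
$$\alpha\in(0,1)\cup\big(1,\tfrac n{n-2}\big],\qquad \beta=\alpha-1 .$$
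Define
$$Q(u)=\Big(\int|\nabla u|^2\Big)\Big(\int|u|^{\alpha+1}\Big)^{\mu}\Big(\int|u|^{2\alpha}\Big)^{\nu},\qquad \mu=\frac{4-2(n-2)\beta}{n\beta},\quad \nu=-\frac{4-(n-2)\beta}{n\beta}.\tag{1}$$
This quotient is scale invariant, since $n-2+n\mu+n\nu=0$. Let $\widetilde Q$ be the same quotient with $|\nabla u|^2$ replaced by $|\nabla u|^2+\frac{\mathrm{Sc}}{2(1+\alpha)}u^2$.

Let $\mathbb G_\alpha(V)$ and $\mathbb Y_\alpha(V)$ be the infima of $Q$ and $\widetilde Q$ over nonzero $u\in W^{1,2}_0(V)$. These are the constants $\mathbb G^\pm_\alpha$ and $\mathbb Y^\pm_\alpha$ of [4], written in one formula for both signs of $\beta$.

By Del Pino and Dolbeault [7], and by Aubin and Talenti [1, 14] when $\alpha=\frac n{n-2}$, the Euclidean constant is
$$\mathbb G_\alpha(\mathbb R^n)=Q(U),\qquad U(x)=(1+\beta|x|^2)_+^{-1/\beta}.\tag{2}$$

We write $\lambda_1(\mathrm{Ric})$ for the smallest eigenvalue of the Ricci tensor.

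**Theorem A.** *Suppose that $\mathbb G_\alpha(V)\ge\mathbb G_\alpha(\mathbb R^n)$.*

*(i) If $\alpha<\frac{n+4}n$, then $\mathrm{Sc}\le0$ on $V$.*

*(ii) If $\alpha<\frac{n+6}{n+2}$ and $\int_V\lambda_1(\mathrm{Ric})\ge0$, then $V$ is flat.*

*(iii) If $\alpha<\frac{n+6}{n+2}$, $\alpha\ne\frac n{n-2}$ and $\int_V\mathrm{Sc}\ge0$, then $V$ is flat.*

**Theorem B.** *If $\alpha<\min\{\frac{n+1}{n-1},\frac{n+6}{n+2}\}$ and $\mathbb Y_\alpha(V)\ge\mathbb G_\alpha(\mathbb R^n)$, then $V$ is flat.*

### Previous results

Rigidity for complete manifolds with $\mathrm{Ric}\ge0$ goes back to Xia [15]. The best local results I know are Cheng's [4].

Cheng's main theorem consists of (i) and (ii), with the same ranges, and of (iii) under two further restrictions: $\alpha>\alpha_-$ if $n\ge4$, and $\alpha<\alpha_+$ if $n\ge7$. Here
$$\alpha_\pm=\frac{2n^2+n-25\pm\sqrt{28n^2-16n-287}}{2n^2+3n-38}.$$
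His range in (iii) also omits $\frac n{n-2}$. For $n\le6$ this is because $\frac{n+6}{n+2}\le\frac n{n-2}$. For $n\ge7$, the numbers $\alpha_\pm-1$ are the roots of $(2n^2+3n-38)\beta^2+(4n-26)\beta-12$. This polynomial is negative at $0$ and equals $4(n-6)(n+4)/(n-2)^2>0$ at $\frac2{n-2}$, so $\alpha_+<\frac n{n-2}$. Thus Theorem A contains the whole of his main theorem.

Cheng also proves Theorem B for $\alpha$ in a non-explicit neighbourhood of $1$.

His proof passes to auxiliary entropy functionals and multiplies $U$ by a general correction factor. It then expands all three integrals in (1) to fourth order using beta functions, and simplifies the coefficients by computer algebra. I know of no other proof. The recent work of Cheng and Lu [6] on the Nash inequality likewise expands three integrals, and then solves a variational problem for the correction.

### What is new

- **The proof.** We move the level sets of $U$ while keeping the volumes they enclose. The two Lebesgue integrals in (1) then do not see the curvature. The Dirichlet integral is determined by one spherical average and two moments of $|\nabla U|^2$. The cases $\alpha<1$ and $\alpha>1$ are treated together, and every computation is done by hand. The only results quoted are (2) and the classical volume expansion (4).
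- **The range in (iii).** It now contains all of $(0,1)$ in every dimension, whereas $\alpha_-\to1$ as $n\to\infty$. For $n\ge6$ it contains every admissible exponent except $\frac n{n-2}$, where the Schwarzschild metric is a counterexample [4]. This settles, for $n\ge6$, the question of the sharp range in (iii) raised in [4].
- **The range in Theorem B.** It is explicit and contains all of $(0,1)$.

Several ingredients have a history. Testing with concentrating extremals goes back to Aubin [2]; see also [9]. Correcting the extremal by the Ricci tensor in this problem is Cheng's idea [4, 5]. Test functions with prescribed level sets are classical [13], and curvature-dependent perturbations of small geodesic spheres appear in [8, 10, 12].

## 2. Perturbed spheres with prescribed volume

Fix $p\in V$ and normal coordinates $x=r\theta$ at $p$. The volume element is $dv=J(x)\,dx$. The metric is $g=dr^2+r^2g_r$, where $g_r$ is the round metric of $S^{n-1}$ up to $O(r^2)$. We write $\langle\cdot\rangle$ for the average over $\theta\in S^{n-1}$.

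Let $S$, $E$ and $W$ be the scalar curvature, the traceless Ricci tensor and the Weyl tensor at $p$. Put
$$k=\frac S{6n},\qquad Y(\theta)=\tfrac16E(\theta,\theta).$$
Since $Y$ is a spherical harmonic of degree two,
$$\langle Y\rangle=0,\qquad y:=\langle Y^2\rangle=\frac{|E|^2}{18n(n+2)},\qquad\langle|\nabla_\theta Y|^2\rangle=2ny.\tag{3}$$
The classical expansions of the volume element (Gray [11]) are
$$J(r\theta)=1-(k+Y)r^2+O(r^3),\qquad\langle J(r\theta)\rangle=1-kr^2+\kappa r^4+O(r^5),\tag{4}$$
where, with all terms evaluated at $p$,
$$\kappa=\frac{5S^2+8|\mathrm{Ric}|^2-3|\mathrm{Rm}|^2-18\Delta\mathrm{Sc}}{360\,n(n+2)}.$$
Substituting $|\mathrm{Ric}|^2=|E|^2+\frac{S^2}n$ and $|\mathrm{Rm}|^2=|W|^2+\frac{4|E|^2}{n-2}+\frac{2S^2}{n(n-1)}$ gives
$$10\kappa=\frac{5n-7}{n-1}k^2+\Big(4-\frac6{n-2}\Big)y-\frac{|W|^2+6\Delta\mathrm{Sc}}{12n(n+2)}.\tag{5}$$

### The construction

Fix real numbers $a,b,\tau$ and put $c=\frac{k+\tau}{n+2}$. Theorem A uses only $\tau=0$. Consider the hypersurfaces
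$$r=s(1+h),\qquad h(s,\varepsilon,\theta)=(a\varepsilon^2+bs^2)\,Y(\theta)+\sigma(s,\varepsilon),$$
where $\sigma$ is determined by
$$\Big\langle\int_0^{1+h}J(st\theta)\,t^{n-1}dt\Big\rangle=\frac1n+\frac{\tau s^2}{n+2}.\tag{6}$$
For $\tau=0$, this says that the hypersurface encloses the volume of a Euclidean ball of radius $s$.

Equation (6) holds at $s=\varepsilon=\sigma=0$, and there the $\sigma$-derivative of its left side is $1$. The implicit function theorem therefore gives a smooth solution $\sigma$ near $(0,0)\in\mathbb R^2$, with $\sigma(0,0)=0$.

Put $\omega=\partial_s(sh)$. Choose $\delta>0$ so small that $|h|,|\omega|\le\frac12$ for $s,\varepsilon\in[0,\delta]$, and that $\{r\le2\delta\}$ is a compact normal ball in $V$. For fixed $\varepsilon$ we have $\partial r/\partial s=1+\omega>0$. Hence $(s,\theta)\in(0,\delta)\times S^{n-1}$ are coordinates on a punctured neighbourhood of $p$, and
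$$dv=D\,s^{n-1}ds\,d\theta,\qquad D=J\big(s(1+h)\theta\big)(1+h)^{n-1}(1+\omega).$$

We write $O_m$ for a smooth function of $(s,\varepsilon,\theta)$ that is $O((|s|+|\varepsilon|)^m)$ uniformly in $\theta$. By Taylor's theorem, this class is preserved by $\theta$-derivatives and by $f\mapsto\partial_s(sf)$.

**Lemma 1.** *We have $\langle D\rangle=1+\tau s^2$. The function $e(s,\varepsilon)=\langle D|\nabla s|^2\rangle$ satisfies*
$$e=1+(\tau-6c)s^2+\Big(\frac{10\kappa}{n+4}+(10-n)c^2-4kc\Big)s^4+yP+O_5,\tag{7}$$
*where*
$$P=(n+2)a^2\varepsilon^4+2a\big((n+4)b-2\big)\varepsilon^2s^2+\big((n+10)b^2-4b\big)s^4.$$

*Proof.* Multiplying (6) by $s^n$ gives
$$\Big\langle\int_0^{s(1+h)}J(r\theta)r^{n-1}dr\Big\rangle=\frac{s^n}n+\frac{\tau s^{n+2}}{n+2}.$$
Differentiating in $s$ gives $\langle D\rangle=1+\tau s^2$.

Next, split the integral in (6) at $t=1$ and use (4) on $[0,1]$:
$$\Big\langle\int_1^{1+h}J(st\theta)\,t^{n-1}dt\Big\rangle=cs^2-\frac{\kappa s^4}{n+4}+O_5.$$
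Since $h=O_1$, the left side is $\sigma+O_2$. Hence $\sigma$, $h$ and $\omega$ are $O_2$. Put $j=-(k+Y)s^2$. Then $J(st\theta)=1+j+O_3$ for $t$ between $1$ and $1+h$, so
$$\Big\langle h+\tfrac{n-1}2h^2+jh\Big\rangle=cs^2-\frac{\kappa s^4}{n+4}+O_5.\tag{8}$$
In particular, $\sigma=cs^2+O_4$.

Apply $f\mapsto2\partial_s(sf)$ to (8). Since $\partial_s(sh^2)=2h\omega-h^2$ and $\partial_s(sjh)=j\omega+2jh$, we get
$$\big\langle2\omega+2(n-1)h\omega+2j\omega-(n-1)h^2+4jh\big\rangle=6cs^2-\frac{10\kappa s^4}{n+4}+O_5.\tag{9}$$

On the other hand, $(1+\omega)\,ds=dr-s\,d_\theta h$, so
$$|\nabla s|^2=\frac{1+(1+h)^{-2}|d_\theta h|^2_{g_r}}{(1+\omega)^2}=1-2\omega+3\omega^2+|\nabla_\theta h|^2+O_6.$$
Also $D=1+j+(n-1)h+\omega+O_3$. Therefore
$$e-\langle D\rangle=\big\langle D(|\nabla s|^2-1)\big\rangle=\big\langle-2\omega-2(n-1)h\omega-2j\omega+\omega^2+|\nabla_\theta h|^2\big\rangle+O_5.$$
Eliminating the first three terms by (9) gives
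$$e=1+(\tau-6c)s^2+\frac{10\kappa s^4}{n+4}+\big\langle\omega^2+|\nabla_\theta h|^2-(n-1)h^2+4jh\big\rangle+O_5.\tag{10}$$

Finally, insert
$$h=(a\varepsilon^2+bs^2)Y+cs^2+O_4,\qquad\omega=(a\varepsilon^2+3bs^2)Y+3cs^2+O_4.$$
By (3), the average in (10) equals, up to $O_6$,
$$y\Big[(a\varepsilon^2+3bs^2)^2+(n+1)(a\varepsilon^2+bs^2)^2-4s^2(a\varepsilon^2+bs^2)\Big]+\big((10-n)c^2-4kc\big)s^4.$$
The square bracket is $P$. ∎

## 3. Proof of Theorem A

### Moments of the extremal

Put
$$A_i=4-(n+i)\beta.$$
Then $A_0>0$ means $\alpha<\frac{n+4}n$, and $A_2>0$ means $\alpha<\frac{n+6}{n+2}$. The second condition implies the first. We always have $A_{-2}>0$.

We regard $U$ also as a function of $r=|x|$. It is $C^1$, with $U'=-2rU^\alpha$. For $q>0$ and $i\ge0$, integrating the derivative of $r^{n+i}(1+\beta r^2)U^q$ over $(0,\infty)$ gives
$$\int_{\mathbb R^n}|x|^{i+2}U^q=\frac{n+i}{2q-(n+i+2)\beta}\int_{\mathbb R^n}|x|^iU^q.\tag{11}$$
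This holds whenever the denominator is positive, which is exactly the condition for the left side to be finite.

Since $|\nabla U|^2=4|x|^2U^{2\alpha}$, the moments $m_i=\int|x|^i|\nabla U|^2\big/\int|\nabla U|^2$ are
$$m_2=\frac{n+2}{A_0}\quad\text{if }A_0>0,\qquad m_4=\frac{(n+2)(n+4)}{A_0A_2}\quad\text{if }A_2>0.\tag{12}$$

### The test function

In the construction of Section 2, take
$$a=\frac3{6-(n-2)\beta},\qquad b=\frac\beta{6-(n-2)\beta}.$$
The denominator is at least $4$. These values, found by minimizing the average of $P$, satisfy
$$a\beta=3b,\qquad aA_0=2-(n+4)b.\tag{13}$$

Fix a smooth $\eta:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and is supported in $[0,\delta)$. Define
$$u_\varepsilon=\eta(s)\,U(s/\varepsilon),$$
extended by zero. The function $s$ is continuous, smooth away from $p$, and has bounded gradient. So $u_\varepsilon$ is Lipschitz with compact support in $V$, and it belongs to $W_0^{1,2}(V)$.

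Put
$$\Phi=\frac{|W|^2}{12}+\frac{2-(n-2)\beta}{(n-2)\big(6-(n-2)\beta\big)}\,|E|^2,$$
$$Z=(n+2)\Big[\frac{5n-7}{n-1}k^2+(n+4)\big((10-n)c^2-4kc\big)\Big].$$
The coefficient of $|E|^2$ in $\Phi$ is positive exactly when $\alpha<\frac n{n-2}$. Also, $Z=0$ when $S=\tau=0$.

**Lemma 2.** *Suppose $A_2>0$. As $\varepsilon\to0$,*
$$\varepsilon^{-n}\int_Vu_\varepsilon^q=\int_{\mathbb R^n}U^q\,(1+\tau\varepsilon^2|x|^2)+o(\varepsilon^4)\qquad\text{for }q\in\{\alpha+1,2\alpha\},\tag{14}$$
$$\frac{\int_V|\nabla u_\varepsilon|^2}{\varepsilon^{n-2}\int_{\mathbb R^n}|\nabla U|^2}=1+\Big((n-4)\tau-\frac Sn\Big)\frac{\varepsilon^2}{A_0}+\Big(Z-\frac{\Delta\mathrm{Sc}(p)}{2n}-\frac\Phi n\Big)\frac{\varepsilon^4}{A_0A_2}+o(\varepsilon^4).\tag{15}$$
*If only $A_0>0$, both expansions hold through order $\varepsilon^2$, with error $o(\varepsilon^2)$.*

*Proof.* All error terms are handled by one observation. Let $F(s,\varepsilon)$ be bounded and measurable on $[0,\infty)\times[0,\delta]$ and smooth near $(0,0)$. Let $T$ be its Taylor polynomial of degree $\ell$ at $(0,0)$. Then $\varepsilon^{-\ell}(F-T)(\varepsilon|x|,\varepsilon)$ tends to $0$ pointwise and is bounded by $C(1+|x|)^\ell$. By dominated convergence,
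$$\int_{\mathbb R^n}F(\varepsilon|x|,\varepsilon)\,w=\int_{\mathbb R^n}T(\varepsilon|x|,\varepsilon)\,w+o(\varepsilon^\ell)\quad\text{whenever }(1+|x|)^\ell w\in L^1.\tag{16}$$
The weights $U^{\alpha+1}$, $U^{2\alpha}$ and $|\nabla U|^2$ have compact support if $\beta<0$, and are $O(|x|^{-2-4/\beta})$ at infinity if $\beta>0$. So (16) applies to them with $\ell=2$ if $A_0>0$, and with $\ell=4$ if $A_2>0$.

By Lemma 1,
$$\varepsilon^{-n}\int_Vu_\varepsilon^q=\int_{\mathbb R^n}\eta(\varepsilon|x|)^q\,(1+\tau\varepsilon^2|x|^2)\,U^q,$$
and (14) follows from (16).

Since $2rU=-(1+\beta r^2)U'$, we have
$$\partial_s\big(\eta(s)U(s/\varepsilon)\big)=\varepsilon^{-1}U'(s/\varepsilon)\,\chi(s,\varepsilon),\qquad\chi=\eta-\frac{\varepsilon^2+\beta s^2}{2s}\,\eta'.$$
The function $\chi$ is bounded, equals $1$ for small $s$, and vanishes for $s\ge\delta$. Hence
$$\varepsilon^{2-n}\int_V|\nabla u_\varepsilon|^2=\int_{\mathbb R^n}(\chi^2e)(\varepsilon|x|,\varepsilon)\,|\nabla U|^2.$$
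By (16), the left side of (15) is expanded by replacing $s^i$ with $m_i\varepsilon^i$ in the Taylor polynomial given by (7).

The coefficient of $\varepsilon^2$ is $(\tau-6c)m_2=\big((n-4)\tau-S/n\big)/A_0$.

When $A_2>0$, by (12) the polynomial $P$ becomes $\frac{(n+2)\varepsilon^4}{A_0A_2}$ times
$$a^2A_0A_2+2aA_2\big((n+4)b-2\big)+\big((n+4)b-2\big)^2+6(n+4)b^2-4.$$
By (13) and $A_0-A_2=2\beta$, this expression equals
$$2\beta a^2A_0+6(n+4)b^2-4=6b\big(2-(n+4)b\big)+6(n+4)b^2-4=12b-4.$$
Adding the other quartic terms of (7) and using (5), the coefficient of $\varepsilon^4/(A_0A_2)$ is
$$Z-\frac{|W|^2+6\Delta\mathrm{Sc}(p)}{12n}-(n+2)\,y\Big(\frac6{n-2}-12b\Big).$$
Finally,
$$(n+2)y=\frac{|E|^2}{18n},\qquad\frac6{n-2}-12b=\frac{18\big(2-(n-2)\beta\big)}{(n-2)\big(6-(n-2)\beta\big)},$$
which gives (15). ∎

### Conclusion

Take $\tau=0$. By hypothesis and (2), $Q(u_\varepsilon)\ge Q(U)$. If $A_0>0$, Lemma 2 and scale invariance give
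$$1\le\frac{Q(u_\varepsilon)}{Q(U)}=1-\frac S{nA_0}\,\varepsilon^2+o(\varepsilon^2).$$
Thus $S\le0$. Since $p$ was arbitrary, this proves (i).

In case (ii), part (i) gives $\lambda_1(\mathrm{Ric})\le\mathrm{Sc}/n\le0$, so the integral hypothesis forces $\lambda_1(\mathrm{Ric})\equiv0$. Then $\mathrm{Ric}$ is nonnegative with nonpositive trace, so $\mathrm{Ric}\equiv0$. In case (iii), part (i) and the integral hypothesis force $\mathrm{Sc}\equiv0$.

In both cases $\mathrm{Sc}\equiv0$ on $V$ and $A_2>0$, so Lemma 2 gives
$$1\le\frac{Q(u_\varepsilon)}{Q(U)}=1-\frac\Phi{nA_0A_2}\,\varepsilon^4+o(\varepsilon^4).$$
Hence $\Phi\le0$. In case (ii) we already have $E=0$, so $W=0$. In case (iii) the coefficient of $|E|^2$ in $\Phi$ is positive, so $E=W=0$. Thus the curvature tensor vanishes at every $p\in V$, and Theorem A is proved. ∎

## 4. Proof of Theorem B

Here $A_2>0$ and $\beta<\frac2{n-1}$. We use the same test function, with $\tau=-\frac{(n-2)S}{8n(n-1)}$. Then
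$$k=4(n-1)c,\qquad\tau=-3(n-2)c,\qquad S=24n(n-1)c.$$
(On a round sphere, this choice makes $s$ agree with the chordal distance through third order.) Substitution gives $Z=9(n+2)(n-2)(7n-12)c^2$, and hence
$$Z+\tau S=-9(n-2)(n-4)(n-6)c^2=-\frac{(n-4)(n-6)}{n-2}\,\tau^2.\tag{17}$$

**The scalar curvature term.** We have $\langle D\rangle=1+\tau s^2$, $D=1+O_2$ and $r=s+O_3$. Taylor's formula for $\mathrm{Sc}$ therefore gives
$$\langle\mathrm{Sc}\cdot D\rangle=S\langle D\rangle+\langle(\mathrm{Sc}-S)D\rangle=S+\Big(\tau S+\frac{\Delta\mathrm{Sc}(p)}{2n}\Big)s^2+O_3.$$
Since $(U^2)'=-4rU^{\alpha+1}$ and $(U^{\alpha+1})'=-2(1+\alpha)rU^{2\alpha}$, two integrations by parts give
$$\frac{\int|x|^iU^2}{2(1+\alpha)\int|\nabla U|^2}=\frac{m_{i+2}}{(n+i)(n+i+2)}\qquad(i=0,2).$$
The integrals converge, and the boundary terms vanish, because $A_2>0$. By (12) and (16), with $w=U^2$ and $\ell=2$,
$$\frac{\int_V\mathrm{Sc}\,u_\varepsilon^2}{2(1+\alpha)\,\varepsilon^{n-2}\int|\nabla U|^2}=\frac{S\varepsilon^2}{nA_0}+\Big(\tau S+\frac{\Delta\mathrm{Sc}(p)}{2n}\Big)\frac{\varepsilon^4}{A_0A_2}+o(\varepsilon^4).$$

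**The quotient.** Add this to (15). The terms $S/n$ and $\Delta\mathrm{Sc}(p)/(2n)$ cancel. Evaluating (14) by (11), we obtain
$$\frac{\widetilde Q(u_\varepsilon)}{Q(U)}=\Big(1+x_0\varepsilon^2+\frac{Z+\tau S-\Phi/n}{A_0A_2}\,\varepsilon^4\Big)(1+x_1\varepsilon^2)^\mu(1+x_2\varepsilon^2)^\nu+o(\varepsilon^4),$$
where
$$x_0=\frac{(n-4)\tau}{A_0},\qquad x_1=\frac{n\tau}{A_0},\qquad x_2=\frac{n\tau}{A_{-2}}.$$
By (1), $\mu x_1=\tau/\beta-x_0$ and $\nu x_2=-\tau/\beta$. Hence $x_0+\mu x_1+\nu x_2=0$, and
$$x_0^2+\mu x_1^2+\nu x_2^2=x_0(x_0-x_1)+\frac\tau\beta(x_1-x_2)=-\frac{4(n-4)\tau^2}{A_0^2}+\frac{2n\tau^2}{A_0A_{-2}}.$$
Taking logarithms, and using (17) and the hypothesis, we find
$$0\le\log\frac{\widetilde Q(u_\varepsilon)}{Q(U)}=-\Big(\frac\Phi{nA_0A_2}+\frac{H\tau^2}{(n-2)A_0}\Big)\varepsilon^4+o(\varepsilon^4),$$
where
$$H=\frac{(n-4)(n-6)}{A_2}-\frac{2(n-2)(n-4)}{A_0}+\frac{n(n-2)}{A_{-2}}=\frac{32\big(2-(n-1)\beta\big)\big(2-(n-2)\beta\big)}{A_{-2}A_0A_2}.$$
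Since $\beta<\frac2{n-1}$, both $H$ and the coefficient of $|E|^2$ in $\Phi$ are positive. Therefore $W=E=0$ and $\tau=0$, and the latter means $S=0$. As $p$ was arbitrary, $V$ is flat. ∎

The exponent $\frac{n+1}{n-1}$ corresponds to $m=1$ in Case's weighted Yamabe problem, where $\alpha=\frac{m+n}{m+n-2}$. The same threshold appears in his study of the round sphere [3].
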